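\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\im}{\operatorname{Im}}

\title[Periods of stable Lagrangian fibrations]{An elementary proof of the local structure theorem for principally polarized stable Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Oguiso proved that the period matrix of a principally polarized stable Lagrangian fibration is a Hessian plus one logarithmic term, whose coefficient counts the components of the singular fiber, and that every period matrix of this form occurs. We give a short and elementary proof of their theorem. The form of the matrix comes from Riemann's extension theorem and the closedness of the periods. The components are counted by a single operator on local sections. The converse rests on one compactness criterion.
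\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a holomorphic symplectic manifold of dimension $2n$ and let $f:M\to B$ be a Lagrangian fibration over an $n$-dimensional complex manifold. The smooth fibers of $f$ are complex tori, and they degenerate along a hypersurface $D\subset B$, the discriminant. Hwang and Oguiso carried much of Kodaira's theory of elliptic fibrations \cite{Kd} over to this setting. They classified the general singular fibers by their characteristic cycles in \cite{HO1}, and developed stable reduction in \cite{HO2}. In \cite{HO3} they determined the periods near a stable fiber, assuming that the smooth fibers are principally polarized.

The purpose of this paper is to give a simpler proof of this last result, Theorem 1.1 of \cite{HO3}. We prove it in the following form. The map $f$ is not assumed to be projective or K\"ahler.

\begin{theorem}[Hwang--Oguiso]\label{t.1}
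Let $f:M\to B$ be a principally polarized stable Lagrangian fibration (Definitions \ref{d.stable} and \ref{d.pp}). Let $b$ be any point of $D$ and let $\ell$ be the number of irreducible components of $f^{-1}(b)$. Then near $b$ there are coordinates $(z_1,\ldots,z_n)$ with $D=\{z_n=0\}$, a holomorphic function $\Psi$, and a multi-valued integral frame of $R^1f_*\Z$ over $B\setminus D$ whose period matrix is
\begin{equation}\label{e.main}
\theta=\Big(\frac{\partial^2\Psi}{\partial z_i\partial z_j}\Big)+\frac{\ell\log z_n}{\tpi}\,N,\qquad N:={\rm diag}(0,\ldots,0,1).
\end{equation}

Conversely, let $\ell$ be a positive integer and let $\Psi$ be a germ of holomorphic function at $0\in\C^n$ such that the matrix \eqref{e.main} satisfies $\im\theta>0$ for $z_n\neq0$. Then $\theta$ is the period matrix of a principally polarized stable Lagrangian fibration over a neighborhood of $0$, with discriminant $\{z_n=0\}$ and with $\ell$ components in each singular fiber.
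\end{theorem}

The Hessian form of the period matrix away from $D$ is classical (cf. \cite{DM}). Three further things have to be proved, and we treat each of them differently from \cite{HO3}.

The first is that one of the action coordinates is an equation of $D$. In \cite{HO3}, monodromy of order at most two is excluded by Griffiths' extension theorem, a crepant resolution and a bimeromorphic argument. The vanishing cycle is then located by means of a continuous map from the singular fiber to a torus, built case by case. We need none of these steps. The periods are closed $1$-forms, and if $h$ is an equation of $D$, a form $\alpha+(\log h)\,p$ with $\alpha$ and $p$ holomorphic can be closed only when $p$ restricts to zero on $D$. This is the argument of Section 3.

The second is that the coefficient of the logarithm is the number of components. In \cite{HO3} this is deduced from the converse, by proving that $M$ is bimeromorphic and then biholomorphic to a model. In Section 4 we count directly on $M$. The function $z_n$ generates an action of $\C^\times$. Acting on a local section by the scalar $z_n$ moves it from one component to the next, and the periods show after how many steps it returns.

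The third is the converse. We use the model of \cite{HO3}, which is adapted from Nakamura's construction \cite{Na}. Proper discontinuity of the group action is referred to \cite{Na} there. In Section 5 we obtain it, together with freeness and the properness of the quotient, from one short lemma. Only $\im\theta>0$ is used, and not the positivity of the imaginary part of the Hessian of $\Psi$.

Several ingredients are borrowed. The lattice of invariant periods, the symplectic basis adapted to it and the final integration to $\Psi$ are as in \cite{HO3}; we prove them again here. Lemma \ref{l.log} is the classical argument for the period of a degenerating elliptic curve. The ratio $\log|w|/\log|z|$ used in Section 5 is familiar from the analytic construction of the Tate curve (cf. Chapter I of \cite{AMRT}). Section 4 is closest to the theory of focus-focus singularities of real integrable systems. There Zung \cite{Zu} linearizes a circle action with weights $(1,-1)$ and shows, by a Duistermaat--Heckman formula, that the monodromy counts the singular points, and V\~u Ng\d{o}c \cite{VN} obtains the logarithm as the time needed to flow past a singular point. Our operator on sections imitates the generator of the component group of the N\'eron model of a Tate curve.

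Among later related works, Kim \cite{Ki} classifies singular fibers of projective fibrations through N\'eron models. Bakker and Schnell \cite{BS} and Varvak \cite{Va} use the Lagrangian condition to restrict the local monodromy, in the same spirit as Section 3, by way of Deligne's canonical extension and a theorem of Matsushita. We use no result from these papers. Our proof needs only the definitions, the action-angle construction, Riemann's bilinear relations and basic complex analysis.

\section{Stable Lagrangian fibrations and their periods}

We recall Definition 2.1 of \cite{HO3} in its explicit form. We write $M_s=f^{-1}(s)$.

\begin{definition}\label{d.stable}
Let $(M,\omega)$ be a holomorphic symplectic manifold of dimension $2n$ and let $B$ be a complex manifold of dimension $n$. A proper flat morphism $f:M\to B$ is a {\em Lagrangian fibration} if its fibers are Lagrangian at their smooth points. It is {\em stable} if its set $D$ of critical values is a non-empty smooth hypersurface and, for each $b\in D$, the fiber $M_b$ is reduced and its normalization $Y^1\sqcup\cdots\sqcup Y^\ell$ has the following properties.
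\begin{enumerate}
\item[(i)] $Y^i$ is a $\BP^1$-bundle over a complex torus $A^i$ of dimension $n-1$. We call its fibers {\em rulings}. If $h$ is a local equation of $D$, the Hamiltonian vector field of $h\circ f$ is tangent to the images of the rulings in $M$.
\item[(ii)] The preimage $S^i\subset Y^i$ of the singular locus of $M_b$ is an unramified double cover of $A^i$. It is the union of submanifolds $S^i_1$ and $S^i_2$, which are allowed to coincide if $\ell\leq2$.
\item[(iii)] $M_b$ is obtained by gluing $S^i_2$ biholomorphically to $S^{i+1}_1$ for $i\in\Z/\ell\Z$. If $\ell=2$ and $S^i_1=S^i_2$ for both $i$, the two gluing maps are inverse to each other.
\end{enumerate}
\end{definition}

Until the end of Section 4, $f$ is stable and $b\in D$ is fixed. We take $B$ to be a polydisk centered at $b$ in which $D=\{h=0\}$ is a coordinate hyperplane, and we shrink it when necessary. The fiber $M_b$ is reduced and connected, so by semicontinuity of $h^0(\sO_{M_s})$ we may assume that all fibers are connected. By flatness, $f^{-1}(B\setminus D)$ is dense in $M$, and $f$ is a submersion exactly at the smooth points of its fibers.

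Let us recall the action-angle construction (cf. Section 44 of \cite{GS}). For a local holomorphic $1$-form $\alpha$ on $B$, define a vector field $X_\alpha$ by $\omega(X_\alpha,\cdot)=f^*\alpha$. Since the fibers are Lagrangian and compact, these fields are tangent to the fibers, commute, and are complete. Their time-one flows define a holomorphic action of $T^*_sB$ on $M_s$, depending holomorphically on $s$. We write it as $(\xi,m)\mapsto\xi+m$. It has the following properties.
\begin{enumerate}
\item[(A1)] The orbit of $m$ is isotropic, and its dimension is the rank of $df_m$. Hence each connected component of the smooth locus of a fiber is an orbit with discrete stabilizer. For each local section $\sigma$ of $f$, the map $\xi\mapsto\xi+\sigma$ from $T^*B$ to $M$ is locally biholomorphic.
\item[(A2)] For $s\notin D$ we have $M_s\cong T^*_sB/\Gamma_s$, where the stabilizer $\Gamma_s$ is a lattice identified with $H_1(M_s,\Z)$. These lattices form a local system $\Gamma$, dual to $R^1f_*\Z$. Its local sections are holomorphic $1$-forms, which we call {\em periods}. Periods are closed, because by Cartan's formula the time-one flow of $X_\alpha$ pulls $\omega$ back to $\omega+f^*d\alpha$.
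\end{enumerate}

Besides the connectedness of $M_b$, the next proposition is all that we need from stability.

\begin{proposition}\label{p.orbit}
The action of $T^*_bB$ on $M_b$ satisfies the following.
\begin{enumerate}
\item The smooth locus of $M_b$ consists of $\ell$ orbits, one in each irreducible component. Their stabilizers have rank $2n-1$.
\item The line $\C\,dh(b)$ preserves each ruling, and fixes exactly the two points of the ruling that lie over the singular locus.
\item At each singular point of $M_b$, the rank of $df$ is $n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (A1), each $Y^i\setminus S^i$ is an orbit, and its stabilizer is its fundamental group. This orbit is a bundle over $A^i$ with fiber $\C^\times$, so the group is an extension of $\Z^{2n-2}$ by $\Z$. This proves (1).

The action lifts to the normalization and preserves $S^i$. The connected group $\C\,dh(b)$ preserves each ruling by (i), so it fixes the two points of $S^i$ on it. The other points have discrete stabilizers. This proves (2).

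Since $A^i$ contains no rational curve, $T^*_bB$ permutes the rulings of $Y^i$, and it does so transitively by (1). Thus every orbit in $Y^i$, and hence in $M_b$, has dimension at least $n-1$. Now (3) follows from (A1).
\end{proof}

Let $\Gamma'$ be the group of holomorphic $1$-forms on $B$ that act trivially on $M$. By the identity theorem, {\em $\Gamma'$ consists exactly of the periods that extend holomorphically to $B$}.

\begin{proposition}\label{p.fixed}
After shrinking $B$, the values at $b$ of the forms in $\Gamma'$ span $T^*_bB$ over $\C$, and for each $s\notin D$, evaluation at $s$ embeds $\Gamma'$ in $\Gamma_s$ with $\Gamma_s/\Gamma'\cong\Z$.
\end{proposition}

\begin{proof}
Take a section $\sigma$ through a smooth point of $M_b$, and let $\Gamma_b$ be the stabilizer of that point. A form $\alpha$ acts trivially if and only if $\alpha+\sigma=\sigma$, because the smooth fibers are orbits and their union is dense. By (A1), each element of $\Gamma_b$ is the value at $b$ of exactly one germ of such a form. Shrink $B$ so that the germs belonging to a basis of $\Gamma_b$ are defined on $B$. Then $\Gamma'\cong\Gamma_b$. This is a discrete subgroup of $T^*_bB$ of rank $2n-1$, so it lies in no complex hyperplane.

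The elements of $\Gamma'$ are sections of the local system $\Gamma$ over the connected set $B\setminus D$, so $\Gamma'$ embeds in $\Gamma_s$. If a non-zero multiple of a period extends holomorphically to $B$, so does the period. Hence $\Gamma_s/\Gamma'$ is torsion-free of rank one.
\end{proof}

\section{Period matrices in the principally polarized case}

\begin{definition}\label{d.pp}
A stable Lagrangian fibration is {\em principally polarized} if the local system $\Gamma$ is given a unimodular alternating form $Q:\wedge^2\Gamma\to\Z$ that polarizes every smooth fiber.
\end{definition}

Let $p_1,\ldots,p_n,q_1,\ldots,q_n$ be a symplectic basis of $\Gamma_s$, so that $Q(p_i,q_j)=\delta_{ij}$ and $Q(p_i,p_j)=Q(q_i,q_j)=0$. By Riemann's bilinear relations (\cite{GH}, p.~306), $Q$ polarizes $M_s$ if and only if $p_1,\ldots,p_n$ is a $\C$-basis of $T^*_sB$ and the {\em period matrix} $\theta$, defined by
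\begin{equation}\label{e.theta}
q_i=\sum_{j=1}^n\theta_{ij}\,p_j,
\end{equation}
is symmetric with $\im\theta>0$. We also call $\theta$ the period matrix of the dual frame of $R^1f_*\Z$.

\begin{lemma}\label{l.log}
Let $g$ be a multi-valued holomorphic function on $B\setminus D$ with $\im g>0$. Suppose that continuation along a positive loop around $D$ changes $g$ to $g+k$, where $k\in\Z$. Then $k\geq0$ and $g-\frac{k\log h}{\tpi}$ extends holomorphically to $B$.
\end{lemma}

\begin{proof}
The function $\exp(\tpi\,g)$ is single-valued and bounded, so it extends to $B$ by Riemann's extension theorem. It has no zeros outside $D$, so it equals $h^r\exp(\tpi\,u)$ for an integer $r\geq0$ and some $u\in\sO(B)$. Thus $g-\frac{r\log h}{\tpi}-u$ is constant, and going around $D$ gives $r=k$.
\end{proof}

\begin{theorem}\label{t.period}
Let $f$ be principally polarized. Near $b$ there are coordinates $(z_1,\ldots,z_n)$ centered at $b$ with $D=\{z_n=0\}$, a holomorphic function $\Psi$, an integer $k>0$, and a multi-valued symplectic frame of $\Gamma$ such that
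\begin{equation}\label{e.frame}
p_j=dz_j\quad(1\leq j\leq n),\qquad
\theta=\Big(\frac{\partial^2\Psi}{\partial z_i\partial z_j}\Big)+\frac{k\log z_n}{\tpi}\,N.
\end{equation}
\end{theorem}

\begin{proof}
Fix $s\notin D$. By Proposition \ref{p.fixed}, $\Gamma'$ is the kernel of a surjection $\Gamma_s\to\Z$. As $Q$ is unimodular, this surjection is $Q(p_n,\cdot)$ for some $p_n\in\Gamma_s$. Choose $q_n$ with $Q(p_n,q_n)=1$, and add a symplectic basis of the orthogonal complement of $p_n$ and $q_n$. We get a symplectic basis of $\Gamma_s$ with
$$\Gamma'=\langle p_1,\ldots,p_n,q_1,\ldots,q_{n-1}\rangle.$$
Continue it to a multi-valued frame of $\Gamma$. The monodromy $\tau$ around $D$ preserves $Q$ and fixes $\Gamma'$ pointwise. So $\tau q_n-q_n$ is orthogonal to $\Gamma'$, that is, $\tau q_n=q_n+kp_n$ for some $k\in\Z$. The monodromy therefore changes $\theta$ to $\theta+kN$.

Apply Lemma \ref{l.log} to the functions $v^t\theta v$ for non-zero $v\in\Z^n$. Since $\theta$ is symmetric, it follows that $k\geq0$ and that $\tilde\theta:=\theta-\frac{k\log h}{\tpi}N$ is holomorphic on $B$. Now \eqref{e.theta} reads
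\begin{equation}\label{e.q}
q_i=\sum_j\tilde\theta_{ij}\,p_j\quad(i<n),\qquad
q_n=\sum_j\tilde\theta_{nj}\,p_j+\frac{k\log h}{\tpi}\,p_n.
\end{equation}
Since $q_n\notin\Gamma'$, the form $q_n$ does not extend holomorphically to $B$. Hence $k>0$.

The equations for $i<n$ hold at $b$ by continuity. So $p_1(b),\ldots,p_n(b)$ span the same complex subspace as the values of $\Gamma'$ at $b$, and this is $T^*_bB$ by Proposition \ref{p.fixed}. As the $p_j$ are closed, $p_j=dz_j$ for a coordinate system $(z_1,\ldots,z_n)$ centered at $b$.

The form $q_n$ is closed too. Differentiating the last equation of \eqref{e.q} gives
$$\frac{k}{\tpi}\,dh\wedge dz_n=-h\sum_j d\tilde\theta_{nj}\wedge dz_j.$$
The right side vanishes at every point of $D$. Hence $z_n$ is constant on $D$, and $D=\{z_n=0\}$ near $b$. We may therefore take $h=z_n$, which changes $\tilde\theta_{nn}$ by a holomorphic function.

Finally, $\log z_n\,dz_n$ is closed, so \eqref{e.q} shows that each $\sum_j\tilde\theta_{ij}\,dz_j$ is closed. Write it as $d\psi_i$. By the symmetry of $\tilde\theta$, the form $\sum_i\psi_i\,dz_i$ is closed. Write it as $d\Psi$. Then $\tilde\theta$ is the Hessian of $\Psi$.
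\end{proof}

\section{Periods and the components of the singular fiber}

We keep the notation of Theorem \ref{t.period} and show that $k=\ell$. We write $z_j$ also for $z_j\circ f$, and put $z'=(z_1,\ldots,z_{n-1})$. Since $dz_n\in\Gamma'$, the formula
$$\lambda\cdot m:=\frac{\log\lambda}{\tpi}\,dz_n+m\qquad(\lambda\in\C^\times)$$
defines a holomorphic action of $\C^\times$ on $M$. It preserves $f$ and $\omega$ and commutes with the action of $T^*B$. The unit circle acts freely on each smooth fiber $M_s$, because $dz_n$ is a member of a basis of the lattice $\Gamma_s$.

\begin{proposition}\label{p.node}
At each singular point $m$ of $M_b$ there are coordinates $(u_1,\ldots,u_{2n-2},x,y)$ on $M$, centered at $m$, in which
$$\lambda\cdot(u,x,y)=(u,\lambda x,\lambda^{-1}y),\qquad f(u,x,y)=(u_1,\ldots,u_{n-1},xy).$$
The first formula holds along any path of $\lambda$ starting at $1$ for which the right side stays in the chart.
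\end{proposition}

\begin{proof}
By Proposition \ref{p.orbit} (2), $\C^\times$ fixes $m$, and hence every point of the $T^*_bB$-orbit of $m$. Let $W_d\subset T_mM$ be the subspace of weight $d$. The form $\omega$ pairs $W_d$ perfectly with $W_{-d}$. In particular $W_0$ is symplectic. It contains the tangent space of the orbit, which is isotropic of dimension $n-1$ by (A1) and Proposition \ref{p.orbit} (3). Thus $\dim W_0\geq2n-2$, and the weights are $0,\ldots,0,d,-d$ for some $d\geq0$.

Take a chart $\varphi$ centered at $m$, with values in $T_mM$ and with $d\varphi_m={\rm Id}$. Averaging the maps $m'\mapsto\lambda^{-1}\cdot\varphi(\lambda\cdot m')$ over $|\lambda|=1$ gives a chart in which the circle acts linearly, as $(u,\lambda^dx,\lambda^{-d}y)$. The circle acts freely on a dense set, so $d=1$. Hence
$$X_{dz_n}=\tpi\,\Big(x\frac{\partial}{\partial x}-y\frac{\partial}{\partial y}\Big),$$
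which gives the first formula.

The functions $z_j$ are invariant, so they are power series in $u$ and $xy$. The form $dz_n=\omega(X_{dz_n},\cdot)$ vanishes along $\{x=y=0\}$, and its order of vanishing at $m$ is exactly one. Therefore $z_n=e\,xy$ with $e$ invariant and $e(m)\neq0$. Replace $x$ by $ex$. Since $df_m$ has rank $n-1$, the invariant functions $z_1,\ldots,z_{n-1}$ have independent differentials at $m$, and we can take them as the first $n-1$ of the coordinates $u_j$.
\end{proof}

\begin{theorem}\label{t.number}
The integer $k$ in Theorem \ref{t.period} is the number $\ell$ of irreducible components of $M_b$.
\end{theorem}

\begin{proof}
Let $\sS$ be the set of germs at $b$ of holomorphic sections of $f$. Their values at $b$ are exactly the smooth points of $M_b$. Write $\sigma\sim\sigma'$ if $\sigma'=\alpha+\sigma$ for a germ $\alpha$ of holomorphic $1$-form. By (A1) and Proposition \ref{p.orbit} (1), this holds if and only if $\sigma(b)$ and $\sigma'(b)$ lie on the same component. So the classes in $\sS$ are the $\ell$ components of $M_b$. For $\sigma\in\sS$, define a section outside $D$ by
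$$(T\sigma)(z):=z_n\cdot\sigma(z).$$
Note that $T(\alpha+\sigma)=\alpha+T\sigma$.

In a chart of Proposition \ref{p.node}, fix a small $\epsilon>0$ and consider the sections
$$\sigma_x(z)=\big((z',0),\,\epsilon,\,z_n/\epsilon\big),\qquad
\sigma_y(z)=\big((z',0),\,z_n/\epsilon,\,\epsilon\big).$$
They pass through the two branches $\{y=0\}$ and $\{x=0\}$ of $M_b$, respectively. For $z_n\neq0$, the points $\lambda\cdot\sigma_x(z)$ with $|z_n|/\epsilon^2\leq|\lambda|\leq1$ stay in the chart, and $\lambda=z_n/\epsilon^2$ gives $\sigma_y(z)$. Thus $T\sigma_x$ extends across $D$, and
\begin{equation}\label{e.step}
T\sigma_x=\epsilon^2\cdot\sigma_y\sim\sigma_y.
\end{equation}

Every $\sigma\in\sS$ is equivalent to a section of the form $\sigma_x$. Indeed, by Proposition \ref{p.orbit} (2), $\C^\times$ acts non-trivially on the ruling through $\sigma(b)$, so $\lambda\cdot\sigma(b)$ tends to a singular point of $M_b$ as $\lambda\to0$. In the chart at that point, this forces $\lambda\cdot\sigma(b)$ to lie on the branch $\{y=0\}$ for small $\lambda$. It follows that $T$ maps $\sS$ to itself and induces a self-map of the set of components.

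For $j\geq1$, the equation $T^j\sigma=\alpha+\sigma$ says that
$$\frac{j\log z_n}{\tpi}\,dz_n-\alpha$$
is a period. By \eqref{e.frame}, the periods, taken modulo forms holomorphic at $b$, are exactly the integer multiples of $\frac{k\log z_n}{\tpi}\,dz_n$. So $T^j\sigma\sim\sigma$ if and only if $k$ divides $j$. Hence $T$ permutes the components in cycles of length $k$. By \eqref{e.step}, two components that meet belong to the same cycle. As $M_b$ is connected, there is only one cycle, and $k=\ell$.
\end{proof}

\section{Construction of stable Lagrangian fibrations from potential functions}

Let $\ell$, $\Psi$ and $\theta$ be as in the second part of Theorem \ref{t.1}. Choose a polydisk $B$ centered at $0$ on which $\Psi$ is defined, $|z_n|<1$, and $\im\theta>0$ outside $D:=\{z_n=0\}$. The upper left $(n-1)\times(n-1)$ block $\theta'$ of $\theta$ is holomorphic on $B$. For non-zero $v\in\R^{n-1}$, the harmonic function $v^t(\im\theta')v$ is positive outside $D$. By the minimum principle,
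\begin{equation}\label{e.block}
\im\theta'>0\quad\mbox{on all of }B.
\end{equation}

\medskip
{\it (I) The covering space $\tilde M$.}
\medskip

Let $E$ be the smooth toric surface whose fan consists of the cones spanned by $(a,1)$ and $(a+1,1)$, $a\in\Z$, and their faces. It contains the torus $(\C^\times)^2$ with coordinates $(w_n,z_n)$, and it is covered by charts $E_a\cong\C^2$ with coordinates
$$x_a=z_n^{-a}w_n,\qquad y_a=z_n^{a+1}w_n^{-1}.$$
On $E_a$ we have $z_n=x_ay_a$ and $\frac{dw_n}{w_n}\wedge dz_n=dx_a\wedge dy_a$. The divisor $\{z_n=0\}$ is an infinite chain of projective lines $C_a$. The line $C_a$ has affine coordinate $x_a$, and its point $0$ is the point $\infty$ of $C_{a+1}$. Multiplication of $w_n$ by scalars extends to an action of $\C^\times$ on $E$. Multiplication of $w_n$ by $z_n$ extends to an automorphism of $E$ sending $E_a$ to $E_{a+1}$ and $C_a$ to $C_{a+1}$.

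Give $\C^{n-1}\times(\C^\times)^{n-1}$ the coordinates $(z_1,\ldots,z_{n-1},w_1,\ldots,w_{n-1})$. Let $\tilde M$ be the open subset of $\C^{n-1}\times(\C^\times)^{n-1}\times E$ on which $\tilde f:=(z_1,\ldots,z_n)$ takes values in $B$. It carries the symplectic form
$$\omega=\frac1{\tpi}\sum_{j=1}^n\frac{dw_j}{w_j}\wedge dz_j.$$
In each chart $\tilde f=(z_1,\ldots,z_{n-1},x_ay_a)$. So $\tilde f$ is flat, its set of critical values is $D$, and its fibers are reduced and Lagrangian at their smooth points. The dense open subset $\tilde M_o:=\tilde f^{-1}(B\setminus D)$ is $(B\setminus D)\times(\C^\times)^n$.

\medskip
{\it (II) The quotient of $\tilde M$ by $\Z^n$.}
\medskip

Let $\nu\in\Z^n$ act on $\tilde M_o$ by
$$g_\nu:\quad z\mapsto z,\qquad w_j\mapsto\exp\big(\tpi\,(\theta(z)\nu)_j\big)\,w_j\quad(1\leq j\leq n).$$
By \eqref{e.main}, this multiplies each $w_j$ by a nowhere vanishing holomorphic function on $B$, and $w_n$ in addition by $z_n^{\ell\nu_n}$. So the action extends to $\tilde M$. The forms $q_i:=\sum_j\theta_{ij}\,dz_j$ are closed, again by \eqref{e.main}. Hence
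$$g_\nu^*\omega-\omega=\sum_jd(\theta\nu)_j\wedge dz_j=\sum_i\nu_i\,dq_i=0.$$

\begin{lemma}\label{l.rho}
There is a map $\rho:\tilde M_o\to\R^n$ with $\rho\circ g_\nu=\rho+\nu$ for all $\nu\in\Z^n$ and with the following property. A subset $Z\subset\tilde M_o$ lying over a compact subset of $B$ is relatively compact in $\tilde M$ if and only if $\rho$ is bounded on $Z$.
\end{lemma}

\begin{proof}
Put
$$r=(r_1,\ldots,r_n):=\Big(\log|w_1|,\ \ldots,\ \log|w_{n-1}|,\ \frac{\log|w_n|}{\log|z_n|}\Big).$$
Then $r\circ g_\nu=r+R(z)\nu$, where $R$ is the matrix $-2\pi\im\theta$ with its last row divided by $\log|z_n|$. This matrix extends continuously to $B$, and along $D$ its last row is $(0,\ldots,0,\ell)$. It is invertible outside $D$ because $\im\theta>0$, and along $D$ by \eqref{e.block}. Set $\rho:=R^{-1}r$. Then $\rho\circ g_\nu=\rho+\nu$, and $\rho$ is bounded on $Z$ if and only if $r$ is.

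For $j<n$, the function $r_j$ is bounded on $Z$ if and only if $w_j(Z)$ is relatively compact in $\C^\times$. For $r_n$ we use
$$\log|x_a|=(r_n-a)\log|z_n|,\qquad\log|y_a|=(a+1-r_n)\log|z_n|,$$
where $\log|z_n|\leq-c$ on $Z$ for some $c>0$. If $a\leq r_n\leq a+1$, then $|x_a|,|y_a|\leq1$. Conversely, if $|x_a|,|y_a|\leq\exp L$ with $L>0$, then $a-L/c\leq r_n\leq a+1+L/c$. So $r_n$ is bounded on $Z$ if and only if the image of $Z$ in $E$ is covered by finitely many bounded subsets of the charts $E_a$, that is, if and only if this image is relatively compact.
\end{proof}

\begin{proposition}\label{p.quotient}
The action of $\Z^n$ on $\tilde M$ is properly discontinuous and free, and the induced map $f:M:=\tilde M/\Z^n\to B$ is proper.
\end{proposition}

\begin{proof}
Let $U\subset\tilde M$ be open and relatively compact. By Lemma \ref{l.rho}, $|\rho|\leq L$ on $U\cap\tilde M_o$ for some $L$. If the open set $U\cap g_\nu U$ is non-empty, it meets $\tilde M_o$, and so $|\nu|\leq2L$. Thus the action is properly discontinuous. The stabilizers are finite subgroups of $\Z^n$, so it is free. In particular $M$ is a Hausdorff complex manifold.

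Let $B'\subset B$ be open and relatively compact. By Lemma \ref{l.rho}, the set $\rho^{-1}([0,1]^n)\cap\tilde f^{-1}(B')$ has compact closure in $\tilde M$. The image of this closure in $M$ is compact and contains $f^{-1}(B'\setminus D)$. Being closed, it contains $f^{-1}(B')$. Hence $f$ is proper.
\end{proof}

The form $\omega$ descends to $M$. By (I), $f$ is a Lagrangian fibration with reduced fibers and discriminant $D$.

\medskip
{\it (III) The fibers of $f$.}
\medskip

We have $X_{dz_j}=\tpi\,w_j\,\partial/\partial w_j$. So for $s\notin D$, the covector $\sum_jc_j\,dz_j$ acts on $M_s=(\C^\times)^n/\Z^n$ by multiplying $w_j$ by $\exp(\tpi\,c_j)$. Hence the forms $p_j:=dz_j$ and $q_i$ give a basis of $\Gamma_s$. Let $Q$ be the alternating form for which this basis is symplectic. The monodromy sends $q_n$ to $q_n+\ell p_n$ and fixes the other basis vectors, so it preserves $Q$. By Riemann's bilinear relations, $Q$ is a principal polarization, and its period matrix is $\theta$.

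For $b\in D$, the fiber $\tilde f^{-1}(b)$ is $(\C^\times)^{n-1}\times\bigcup_aC_a$. The subgroup $\{\nu_n=0\}$ of $\Z^n$ preserves each $(\C^\times)^{n-1}\times C_a$ and multiplies $x_a$ by scalars. The quotient $Y^a$ is therefore a $\BP^1$-bundle over
$$\C^{n-1}/\big(\Z^{n-1}+\theta'(b)\Z^{n-1}\big),$$
which is a compact torus by \eqref{e.block}. It has the disjoint sections $S^a_1=\{x_a=\infty\}$ and $S^a_2=\{x_a=0\}$, and $S^a_2$ is glued to $S^{a+1}_1$. The remaining generator of $\Z^n$ identifies $Y^a$ with $Y^{a+\ell}$, respecting these sections. So $M_b$ is obtained by gluing $Y^1,\ldots,Y^\ell$ cyclically, as in Definition \ref{d.stable} (ii) and (iii). Condition (i) holds because $X_{dz_n}=\tpi\,(x_a\,\partial/\partial x_a-y_a\,\partial/\partial y_a)$ is tangent to the curves $C_a$. We have proved the following.

\begin{theorem}\label{t.construct}
The map $f:M\to B$ is a principally polarized stable Lagrangian fibration with discriminant $\{z_n=0\}$ and period matrix $\theta$. Each of its singular fibers has $\ell$ irreducible components.
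\end{theorem}

The first part of Theorem \ref{t.1} follows from Theorems \ref{t.period} and \ref{t.number}, and the second part is Theorem \ref{t.construct}.

\begin{thebibliography}{AMRT}

\bibitem[AMRT]{AMRT} A. Ash, D. Mumford, M. Rapoport and Y.-S. Tai, {\it Smooth compactifications of locally symmetric varieties}, second edition, Cambridge University Press, 2010.

\bibitem[BS]{BS} B. Bakker and C. Schnell, A Hodge-theoretic proof of Hwang's theorem on base manifolds of Lagrangian fibrations, arXiv:2311.08977.

\bibitem[DM]{DM} R. Donagi and E. Markman, Spectral covers, algebraically completely integrable, Hamiltonian systems, and moduli of bundles, in {\it Integrable systems and quantum groups}, Lecture Notes in Math. 1620, Springer, 1996, 1--119.

\bibitem[GH]{GH} P. Griffiths and J. Harris, {\it Principles of algebraic geometry}, Wiley, 1978.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, {\it Symplectic techniques in physics}, Cambridge University Press, 1984.

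\bibitem[HO1]{HO1} J.-M. Hwang and K. Oguiso, Characteristic foliation on the discriminant hypersurface of a holomorphic Lagrangian fibration, Amer. J. Math. 131 (2009), 981--1007.

\bibitem[HO2]{HO2} J.-M. Hwang and K. Oguiso, Multiple fibers of holomorphic Lagrangian fibrations, Commun. Contemp. Math. 13 (2011), 309--329.

\bibitem[HO3]{HO3} J.-M. Hwang and K. Oguiso, Local structure of principally polarized stable Lagrangian fibrations, Adv. Stud. Pure Math. 70 (2016), 247--275. Our references are to the version arXiv:1007.2043.

\bibitem[Ki]{Ki} Y.-J. Kim, Kodaira-type classification of singular fibers of some minimal abelian fibrations, arXiv:2603.02347.

\bibitem[Kd]{Kd} K. Kodaira, On compact analytic surfaces II, Ann. of Math. 77 (1963), 563--626.

\bibitem[Na]{Na} I. Nakamura, Relative compactification of the N\'eron model and its application, in {\it Complex analysis and algebraic geometry}, Iwanami Shoten, 1977, 207--225.

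\bibitem[Va]{Va} E. Varvak, The Mumford--Tate group of a very general Lagrangian fiber, arXiv:2610.02481.

\bibitem[VN]{VN} S. V\~u Ng\d{o}c, On semi-global invariants for focus-focus singularities, Topology 42 (2003), 365--380.

\bibitem[Zu]{Zu} N. T. Zung, Another note on focus-focus singularities, Lett. Math. Phys. 60 (2002), 87--99.

\end{thebibliography}

\end{document}
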